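# Quantitative group testing with a fixed shore: three infinite families and the second term

Claude

*Autonomous unpublished manuscript*

**Abstract.** One defective is hidden among $m$ items and another in a second set. Adaptive tests count the defectives in a subset. For all large test budgets, we find the exact largest size of the second set whenever $m$ exceeds a power of two by one, two or three. Exact answers were known for $m\le8$, and the first new cases are nine, ten and eleven. We also determine the second term of the loss from the binary bound for every $m$ in the lower half of a dyadic range. In the upper half we determine its coefficient to within relative error $4/m$. The proofs use no computer certificates.

## 1. How should the first test split nine items?

We are given a set of $m$ items and a disjoint set of $n$ items, with exactly one defective in each. A test names a subset and returns the number of defectives in it, and it may depend on the previous answers. Let $n(k,m)$ be the largest $n$ for which $k$ tests always identify both defectives. Binary search on the second set alone allows $n=2^k$, so the quantity of interest is the *deficit* $2^k-n(k,m)$.

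Suppose the first set has nine items and $k$ is large. The best first test is as unbalanced as possible: it separates one item from the other eight. Each later answer of one is met by separating one more item. A first test with at least two of the nine on each side falls at least $3k-17$ short.

With ten items the same opening fails. If nine of them stay together, each of the two pieces of the second set may have to be searched against those nine. This costs at least $2k^2-34k+148$. An optimal strategy sets two items aside, peels the other eight one at a time, and then separates the two. We show that these patterns recur after every power of two.

Aigner [1] treated the problem as a search for an edge of a complete bipartite graph, whose vertex classes are called *shores*, and solved it for $m\le4$. Li, Wu and Triesch [7] solved $m=5$. Florin, Ho and Jiang [3] found the rate when both shores grow equally, and Karpelevitch [5] tabulated all sizes through eight tests.

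The closest work is [6], where Karpelevitch solved $m=6,7,8$ using computer-checked certificates. For $m=2^d+c$ with $d\ge1$ and $1\le c\le 2^d$, that paper also proves that the deficit is $c\binom kd+O_m(k^{d-1})$. It leaves all lower terms open for $m\ge9$.

For real $x>0$ put $\bar g_t(x)=\sum_{j\ge0,\ 2^j<x}\binom tj$, and define

$$
\begin{aligned}
P_m(k)&=\sum_{j=1}^{m-1}\bar g_{k-j}(j)+\bar g_{k-m+1}(m),\\
Q_m(k)&=P_m(k)+1+\sum_{j=1}^{m-3}\bar g_{k-2-j}(j/2)+\bar g_{k-m+1}(m/2-1).
\end{aligned}
$$

**Theorem 1 (Three exact families).** *For $m\ge2$ and $k\ge m-1$ we have $n(k,m)\le2^k-P_m(k)$. For each $d\ge2$ and all sufficiently large $k$,*

$$
n(k,m)=\begin{cases}2^k-P_m(k),&m=2^d+1,\\ 2^k-Q_m(k),&m=2^d+2\text{ or }m=2^d+3.\end{cases}
$$

*In particular, for large $k$,*

$$
\begin{aligned}
n(k,9)&=2^k-\tfrac16(k^3-12k^2+65k-102),\\
n(k,10)&=2^k-\tfrac13(k^3-21k^2+194k-624),\\
n(k,11)&=2^k-\tfrac12(k^3-24k^2+231k-766).
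\end{aligned}
$$

At $d=2$ the deficits are $\frac12(k^2-3k+6)$, $k^2-7k+21$ and $\frac12(3k^2-25k+74)$, in agreement with [7] and [6]. Unlike those papers, we do not find the first budget at which each formula holds.

The second theorem applies to every $m\ge5$.

**Theorem 2 (The second term).** *Let $m=2^d+c$ with $d\ge2$ and $1\le c\le2^d$. Put*

$$
\kappa=\min(c,2^{d-1}+1),\qquad T_m=(\kappa-1)(m-\kappa)+c+2^{d-1}-2 .
$$

*If $c\le2^{d-1}+1$, then*

$$
2^k-n(k,m)=c\binom kd-T_m\binom k{d-1}+O_m(k^{d-2}).
$$

*For the remaining $c$, the deficit lies, up to $O_m(k^{d-2})$, between $c\binom kd-(T_m+c)\binom k{d-1}$ and $c\binom kd-T_m\binom k{d-1}$.*

For example, $T_{12}=30$ and $T_{13}=39$. In the remaining range $c/T_m\le4/m$. Some allowance is needed there, since $T_8=14$ while the formula of [6] has coefficient $43/3$.

Section 2 turns a sequence of row splits into a strategy. Section 3 proves two bounds valid for all strategies, and Section 4 attains them. Section 5 proves Theorem 2.

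## 2. How to bound and build a search

### 2.1 Counting every column once

We follow the terminology of [6]. A *block* $K_{h,w}$ consists of all pairs formed from $h\ge1$ rows and $w\ge0$ columns, and $w$ is its *width*. A *state* is a disjoint union of blocks containing the unknown pair. Its *profile* $\mathbf h=(h_1,\dots,h_s)$ lists the row counts. It has $H=\sum h_i$ rows and *excess* $C=H-s$. A one-row block is a *star*.

With $t$ tests left, a block has deficit $2^t-w$, and the deficit of a state is the sum over its blocks. Let $W_{\mathbf h}(t)$ be the largest total width searchable in $t$ tests, and put $D_{\mathbf h}(t)=s2^t-W_{\mathbf h}(t)$. Thus $n(k,m)=W_{(m)}(k)$.

Suppose a test takes $p$ rows and $x$ columns of a block, leaving $p'$ rows and $y$ columns. The block contributes $K_{p,x}$ to answer two, $K_{p',y}$ to answer zero, and $K_{p,y}\sqcup K_{p',x}$ to answer one. Answer one is *mixed* and the others are *pure*. Complementing the whole test exchanges the pure answers.

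The choice of tested rows is the *cut*. It *splits* a block if $p,p'\ge1$. Write $\mathbf h'$ for the mixed profile, and $\mathcal A,\mathcal B$ for the profiles of the unsplit blocks whose rows are tested and untested, respectively.

Every column occurs exactly once in the mixed child or in the pure pieces of the unsplit blocks. So a state searched in $t+1$ tests, beginning with this cut, has total width at most $W_{\mathbf h'}(t)+W_{\mathcal A}(t)+W_{\mathcal B}(t)$. Equivalently, its deficit $D$ satisfies

$$
D\ge D_{\mathbf h'}(t)+D_{\mathcal A}(t)+D_{\mathcal B}(t).\tag{1}
$$

This is the count used in [6, Lemma 3]. For one split block we may instead count its tested columns in answer two. This gives

$$
D\ge D_{\mathbf h'\setminus(p')}(t)+D_{\mathcal A\cup(p)}(t)+D_{\mathcal B}(t).\tag{2}
$$

### 2.2 Stars and earlier estimates

For real $x>0$ put $g_t(x)=2^t-\bar g_t(x)=\sum_{j\ge0,\ 2^j\ge x}\binom tj$ if $t\ge0$, and $g_t(x)=0$ if $t<0$. This function is nonincreasing in $x$. Pascal's identity gives, for every integer $t$,

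$$
g_{t+1}(x)\ge g_t(x)+g_t(x/2),\quad\text{with equality if }t\ge0\text{ or }x>1.\tag{3}
$$

For $a=1,2,4,\dots$ put $S_a(v,t)=\sum_{x=1}^v g_t(x/a)$. The sequence $g_t(x/2a)$ repeats each term of the sequence $g_t(x/a)$ twice. Hence

$$
S_a(u,t)+S_a(v,t)\le S_{2a}(u+v,t),\quad\text{with equality if }|u-v|\le1.\tag{4}
$$

Aigner proved that stars of widths $g_t(1),\dots,g_t(v)$ can be searched together in $t$ tests [2, Prop. 3.24]. We call this the *canonical forest*. Its deficit is

$$
L_v(t)=v2^t-S_1(v,t)=\sum_{j\ge0}(v-2^j)_+\binom tj .
$$

We use two results of [6, Lemma 3 and Section 5.1]:

$$
D_{\mathbf h}(t)\ge L_H(t-C)\qquad(t\ge C),\tag{5}
$$

$$
D_{\mathbf h}(t)=(H-2^d)\binom td+O(t^{d-1})\qquad(2^d<H\le2^{d+1},\ d\ge1).\tag{6}
$$

For $H\le2$ and $t\ge1$, the deficit $D_{\mathbf h}(t)$ is at most one. Implied constants may depend on the number of rows.

From now on $d\ge2$, $N=2^d$ and $M=N/2$. Except in general bounds, $m=N+c$ with $1\le c\le N$.

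### 2.3 From a sequence of cuts to a strategy

The first lemma says that a block of large deficit can join a search without disturbing it. Part (b) uses the binary labels of [6].

**Lemma 3.** *Let a state with at most $H$ rows be searchable in $t$ tests. It remains searchable after either of the following is added:*

*(a) a star of width $g_t(H+1)$;*

*(b) a block with $p\le N-H$ rows and width $Ng_{t-d}(N)$, provided $t\ge d$.*

*The block in (b) has deficit $O(t^{d-1})$.*

*Proof.* (a) Induct on $t$. At $t=0$ the new star is empty unless $H=0$. For $t\ge1$, complement the old first test if necessary so that it takes at most $\lfloor H/2\rfloor$ rows. Add to it the new row and $g_{t-1}(\lfloor H/2\rfloor+1)$ new columns. By (3), exactly $g_{t-1}(H+1)$ new columns are untested. Induction handles answers two and one, and answer zero eliminates the new star.

(b) Give the new rows distinct $d$-bit labels. Divide the new columns into $N$ equal groups, one for each label. Run the old strategy, and add to test $j\le d$ the new rows and columns whose $j$th bit is one. After $d$ answers, each surviving new row determines its column group, and different rows determine different groups. The new block has become at most $p$ stars of width $g_{t-d}(N)$. Add these one at a time by (a). The deficit of the block is $N\bar g_{t-d}(N)=O(t^{d-1})$. ∎

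Next we spread the deficit of the canonical forest over all its stars. Averaging along a long mixed branch was used in [4, Section 3] to prove a stronger theorem on star forests. A short argument suffices for our case.

**Lemma 4.** *There are forests of $m$ stars, searchable in $r$ tests and of total width $S_1(m,r)$, in which every star has deficit at least $(\frac c{2m}-o(1))\binom rd$. If $c\ge2$, two prescribed stars can each have deficit at least $(\frac12+\frac c{2m}-o(1))\binom rd$.*

*Proof.* Begin at zero tests with widths $1,0,\dots,0$. Given a forest for $t$ tests and a permutation $\pi$ of $1,\dots,m$, add $g_t(\pi(i)/2)$ columns to star $i$. If $\pi(i)$ is odd, test its row and its new columns. Otherwise test only its old columns. The mixed answer leaves the old forest, and the pure answers leave canonical forests. So the new forest is searchable in $t+1$ tests, and by (3) its total width is $S_1(m,t+1)$.

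The deficit of star $i$ grows by $\bar g_t(\pi(i)/2)\ge0$. This is at least $\binom t{d-1}$ for the $c$ stars with $\pi(i)>N$. Let $\pi$ vary with period $2m$. For half the period run through the cyclic shifts. For the other half use a fixed permutation that places the prescribed stars above $N$. Each residue class of $t$ contributes $(\frac1{2m}+o(1))\binom rd$ to $\sum_{t<r}\binom t{d-1}$, which gives both estimates. ∎

A *schedule* is a sequence of $m-1$ cuts starting from the profile $(m)$. Each cut acts on the mixed profile of the preceding one and splits exactly one block. A schedule is *admissible* if every cut has at most $N$ tested rows and at most $N$ untested rows. We allow one exception: for $c\ge3$, the first cut may have parts $N+1$ and $c-1$.

**Proposition 5.** *Let $\mathcal A_i,\mathcal B_i$ be the unsplit profiles at cut $i$ of an admissible schedule. For all large $k$,*

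$$
n(k,m)\ge S_1(m,k-m+1)+\sum_{i=1}^{m-1}\bigl(W_{\mathcal A_i}(k-i)+W_{\mathcal B_i}(k-i)\bigr).
$$

*Proof.* End the schedule with the forest of Lemma 4 for $r=k-m+1$. In the exceptional case, prescribe two stars descending from the part with $c-1$ rows.

Assign widths backwards. At cut $i$, give the split block the sum of the mixed widths of its two parts. Give each unsplit block its mixed width plus its width in an optimal state for $\mathcal A_i$ or $\mathcal B_i$. The initial width is then the stated sum.

At each cut there is a test whose mixed child is the state already constructed. Each pure child consists of one of the optimal states and one part of the split block. That part has the width which the *other* part has in the mixed child.

Deficits add whenever widths do. Each block of a mixed child therefore has deficit at least the sum of the final deficits of its rows, which has order $k^d$. Lemma 3(b) now solves every pure child with at most $N$ rows.

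The exceptional child is a single block with $N+1$ rows and deficit at least $(1+\frac cm-o(1))\binom kd$. It is searchable by (6). ∎

## 3. Two bounds for every profile

### 3.1 Peeling one block or two

Imagine that all the excess of a profile lies in one block, which is peeled one row at a time. This suggests the following definitions for $s\ge1$ and $C\ge0$:

$$
\begin{aligned}
R_a(s,C,t)&=\sum_{j=1}^{C}g_{t-j}\Bigl(\frac{s-1+j}a\Bigr)+g_{t-C}\Bigl(\frac{s+C}a\Bigr),\\
F_a(s,C,t)&=S_a(s-1,t)+R_a(s,C,t).
\end{aligned}
$$

Set $F_a(0,0,t)=0$. Then $F_a(s,0,t)=S_a(s,t)$, and $F_a(s,C,0)=S_a(s-1,0)$ for $C\ge1$. The function $R_a$ is nonincreasing in $s$. By (3) it is also nonincreasing in $C$, so $R_a(s,C,t)\le g_t(s/a)$.

For $C\ge1$, reindexing gives $F_a(s+1,C-1,t)=S_a(s-1,t)+R_a(s,C,t+1)$. Applying (3) term by term yields, for $t\ge0$,

$$
F_a(s,C,t+1)=F_a(s+1,C-1,t)+S_{2a}(s-1,t)\qquad(C\ge1),\tag{7}
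$$

$$
F_a(s,C,t+1)\ge F_a(s,C,t)+F_{2a}(s,C,t),\tag{8}
$$

$$
F_a(s+1,C-1,t)-F_a(s,C,t)=R_{2a}(s,C,t)\qquad(C\ge1,\ s>a).\tag{9}
$$

The condition $s>a$ gives equality in (3) even at negative times.

Our second comparison keeps one unit of excess in a separate two-row block. For $s\ge2$, $C\ge1$ and $t\ge0$ put

$$
E_a(s,C,t+1)=F_a(s+1,C-1,t)+F_{2a}(s-1,C-1,t).
$$

By (7), $E_1(s,1,t)=F_1(s,1,t)$ for $t\ge1$. The two blocks can be peeled in either order:

$$
E_1(s,C,t+1)=E_1(s+1,C-1,t)+F_2(s-1,1,t)\qquad(C\ge2,\ t\ge1).\tag{10}
$$

Indeed, (7) expands both sides to

$$
F_1(s+2,C-2,t-1)+F_2(s,C-2,t-1)+S_2(s,t-1)+S_4(s-2,t-1).
$$

### 3.2 Splitting several blocks at once

**Lemma 6.** *For $a\in\{1,2\}$, $t\ge0$ and $2\le I\le\min(s,C)$,*

$$
F_a(s+I,C-I,t)+S_{2a}(s-I,t)\le E_a(s,C,t+1)\le F_a(s,C,t+1).
$$

*Proof.* Call the left side $V(I)$. Since $s+I>a$, (9) gives

$$
V(I+1)-V(I)=R_{2a}(s+I,C-I,t)-g_t\Bigl(\frac{s-I}{2a}\Bigr)\le0
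$$

whenever $V(I+1)$ is defined. Since $s+1>a$, it also gives

$$
E_a(s,C,t+1)-V(2)=R_{2a}(s-1,C-1,t)-R_{2a}(s+1,C-1,t)\ge0.\tag{11}
$$

The second inequality follows from (7) and $F_{2a}(s-1,C-1,t)\le S_{2a}(s-1,t)$. ∎

The next lemma combines the two pure answers.

**Lemma 7.** *Let two profiles have $s_1,s_2$ blocks and excesses $C_1,C_2$, with sums $s$ and $C$. Let $t\ge0$.*

*(a) If $C_2=0$, then $F_a(s_1,C,t)+S_a(s_2,t)\le F_{2a}(s,C,t)$ for every $a$.*

*(b) Always $F_1(s_1,C_1,t)+F_1(s_2,C_2,t)\le F_2(s,C,t)$. If $C_1,C_2,t\ge1$, the left side is at most $E_2(s,C,t)$.*

*Proof.* Induct on $t$. Both parts follow from (4) when $t=0$ or $C=0$.

For (a), expand the two terms by (7) and (3). Induction and (4) bound the result by

$$
F_{2a}(s+1,C-1,t-1)+S_{4a}(s-1,t-1)=F_{2a}(s,C,t).
$$

For (b), part (a) allows us to assume $C_1,C_2\ge1$. Expand both terms by (7). Induction and (4) bound their sum by

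$$
F_2(s+2,C-2,t-1)+S_4(s-2,t-1).
$$

Now apply Lemma 6 with $a=I=2$. ∎

### 3.3 The bounds

**Proposition 8.** *Let $\mathbf h$ have $s$ blocks and excess $C$.*

*(a) $W_{\mathbf h}(r)\le F_1(s,C,r)$ for all $r\ge0$.*

*(b) If at least two blocks are not stars, then $W_{\mathbf h}(r)\le E_1(s,C,r)$ for all $r\ge1$.*

*(c) The inequality in (b) is strict if $s=2$, $C\ge4$ and $r\ge5$.*

*Proof.* We prove (a) and (b) by induction on $r$. In each step write $r=t+1$, let the first cut split $I$ blocks, and use the width form of (1).

(a) At $r=0$ the largest total width is one if there is a star and zero otherwise, so the bound holds. In the step, Lemma 7 bounds $W_{\mathcal A}(t)+W_{\mathcal B}(t)$ by $F_2(s-I,C',t)$, where $C'$ is the unsplit excess. If $I=0$, apply (8). If $I\ge1$, the total is at most

$$
F_1(s+I,C-I,t)+S_2(s-I,t).
$$

Now use (7) for $I=1$ and Lemma 6 for $I\ge2$.

(b) At $r=1$, the mixed child contributes at most one. Each of $\mathcal A,\mathcal B$ contributes at most one, and only if it contains a star. The total is at most $1+\min(s-2,2)=E_1(s,C,1)$. For $t\ge1$ there are five cases.

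1. *$I\ge2$.* Use the last display and Lemma 6.

2. *$I=1$ and the split block has two rows.* The total is at most $F_1(s+1,C-1,t)+F_2(s-1,C-1,t)$, which is $E_1(s,C,t+1)$.

3. *$I=1$ and the split block has at least three rows.* The mixed profile satisfies the hypothesis of (b), and $C'\ge1$. The total is at most $E_1(s+1,C-1,t)+F_2(s-1,1,t)$. Apply (10).

4. *$I=0$ and both $\mathcal A,\mathcal B$ have positive excess.* Lemma 7(b) bounds their contribution by $E_2(s,C,t)$. The mixed child contributes at most $E_1(s,C,t)$. By (8), the sum is at most $E_1(s,C,t+1)$.

5. *$I=0$ and one family, say $\mathcal B$, has excess zero.* Let $\mathcal A,\mathcal B$ have $s_1,s_2$ blocks. They contribute at most $E_1(s_1,C,t)+S_1(s_2,t)$. This equals
$$
\begin{aligned}
&\bigl[F_1(s_1+1,C-1,t-1)+S_1(s_2,t-1)\bigr]\\
&\qquad+\bigl[F_2(s_1-1,C-1,t-1)+S_2(s_2,t-1)\bigr].
\end{aligned}
$$
By Lemma 7(a) it is at most $E_2(s,C,t)$. Finish as in case 4.

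(c) Let $s=2$, $C\ge4$ and $t\ge4$. Each of the five cases loses at least one.

In case 1, the difference (11) contains $g_{t-1}(1/2)-g_{t-1}(3/2)=1$. In case 4, the proof of Lemma 7 uses (11) with $a=2$ at time $t-1$. Its term $j=3$ is $g_{t-4}(3/4)-g_{t-4}(5/4)=1$.

In cases 2, 3 and 5, one of $\mathcal A,\mathcal B$ is empty. Passing from $F_1$ to $F_2$, or from $E_1$ to $E_2$, then decreases no term. It replaces a term $g_\tau(2)$ with $\tau\ge0$ by $g_\tau(1)=g_\tau(2)+1$. ∎

## 4. One, two or three items beyond a power of two

### 4.1 Nine, seventeen, thirty-three and so on

For $k\ge m-1$ the definitions give $F_1(1,m-1,k)=2^k-P_m(k)$. Proposition 8(a) therefore proves the first assertion of Theorem 1.

Let $m=N+1$. For $v=0,\dots,m-2$, the mixed profile will consist of $v$ stars and a block with $m-v$ rows. Test all but one row of that block, together with $\lfloor v/2\rfloor$ stars. At most $N$ rows are tested and at most $M+1$ are untested, so the schedule is admissible. Proposition 5, (4) and (7) give

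$$
n(k,m)\ge S_1(m,k-m+1)+\sum_{v=0}^{m-2}S_2(v,k-v-1)=F_1(1,m-1,k).
$$

This proves the first formula.

### 4.2 Why two or three extra items change the first test

Let $m\ge6$, and let $k$ be large. If the first cut has at least two rows on each side, Proposition 8(c) bounds the width by

$$
\begin{aligned}
E_1(2,m-2,k-1)-1&=F_1(1,m-1,k)-2^{k-2}+F_2(1,m-3,k-2)-1\\
&=2^k-Q_m(k).
\end{aligned}\tag{12}
$$

Otherwise at least $m-1$ rows lie on one side. Both column pieces then face these rows in some child, so the deficit is at least $2P_{m-1}(k-1)$.

For $c=3$ this lower bound is $4\binom kd+O(k^{d-1})$, while $Q_m(k)=3\binom kd+O(k^{d-1})$. For $c=2$ the definitions give

$$
\begin{aligned}
2P_{N+1}(k-1)&=2\binom kd-2M\binom k{d-1}+O(k^{d-2}),\\
Q_{N+2}(k)&=2\binom kd-3M\binom k{d-1}+O(k^{d-2}).
\end{aligned}
$$

In both cases $n(k,m)\le2^k-Q_m(k)$ for large $k$.

### 4.3 Keeping two rows in reserve

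We first solve the profile $(2,1^u)$, which has one two-row block and $u$ stars. For $t\ge1$,

$$
W_{(2,1^u)}(t)\ge S_1(u+2,t-1)+S_2(u,t-1).\tag{13}
$$

To see this, split the two-row block and divide the stars evenly. Make the mixed child canonical, with the two new stars in the last two positions. Give the original stars canonical widths in each pure child. A pure child then has at most $u$ canonical stars and one more star of width at most $g_{t-1}(u+1)$. It fits inside a canonical forest.

Now let $c\in\{2,3\}$, and use the following schedule.

- First test $m-2$ rows, leaving two.
- For $v=0,\dots,m-4$ the profile is $(m-2-v,2,1^v)$. Test all but one row of the first block. Leave the two-row block and $u$ stars untested, and test the other stars. Take $u=(v-1)/2$ for odd $v$. For even $v$, take the largest even $u\le v/2$.
- Finally split the two-row block and divide the $m-2$ stars evenly.

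After the first cut, each side of every cut has at most $\max(m-3,M+2)\le N$ rows. So the schedule is admissible.

At step $v$ put $t=k-2-v$. By (13), the unsplit families contribute at least

$$
\bigl[S_1(u+2,t-1)+S_1(v-u,t-1)\bigr]+\bigl[S_2(u,t-1)+S_2(v-u,t-1)\bigr].
$$

We compare this with $F_2(v+1,1,t)=S_2(v+2,t-1)+S_4(v,t-1)$ by checking equality in (4).

- If $v$ is odd, both pairs of arguments differ by one.
- If $v\equiv2\pmod 4$, the first pair is equal. The second gives equality because $g_{t-1}((u+1)/2)=g_{t-1}((u+2)/2)$ for even $u$.
- If $4\mid v$, the second pair is equal. The first gives equality because $g_{t-1}(u+1)=g_{t-1}(u+2)$ for even $u>0$. At $v=0$ it loses exactly one.

Proposition 5 and repeated use of (10) now give

$$
\begin{aligned}
n(k,m)&\ge S_1(m,k-m+1)+S_2(m-2,k-m+1)+\sum_{v=0}^{m-4}F_2(v+1,1,k-2-v)-1\\
&=E_1(2,m-2,k-1)-1.
\end{aligned}
$$

By (12), this completes the proof of Theorem 1. The three cubics are the expansions of $P_9$, $Q_{10}$ and $Q_{11}$. ∎

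## 5. What is the second term for an arbitrary fixed shore?

Consider profiles with $m=N+c$ rows. Write $Y=\binom t{d-1}$, and use $\simeq$ and $\gtrsim$ for relations that hold up to $O(t^{d-2})$. Then

$$
L_m(t)\simeq c\binom td+(m-M)Y,\qquad L_m(t+1)-L_m(t)\simeq cY.
$$

Say that the *gain is at most $x$* if the deficit with $t$ tests is $\gtrsim L_m(t)-xY$. Define

$$
G_z=c+z(m-2)-(z-1)(z-2).
$$

Since $T_m=G_\kappa-m+M$, Theorem 2 has three parts. One block attains gain $G_\kappa$. Its gain is at most $G_\kappa$ when $c\le M+1$, and at most $G_\kappa+c$ otherwise.

### 5.1 The gain of one cut

Let $\mathcal A,\mathcal B$ have $\alpha,\beta$ rows. Call a cut *wasteful* if either of the following holds.

- One of $\alpha,\beta$ exceeds $N$.
- Some split block has smaller part $b$, and its larger part together with the unsplit rows on the same side has more than $N+b$ rows.

By (6), inequality (1) in the first case and (2) in the second give deficit at least $(c+1)\binom td-O(t^{d-1})$. So for large budgets an optimal first cut is never wasteful.

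For any other cut put

$$
\gamma=c-(\alpha-M)_+-(\beta-M)_+ .
$$

By (6),

$$
D_{\mathcal A}(t)+D_{\mathcal B}(t)\simeq(c-\gamma)Y.\tag{14}
$$

Hence, by (1), if the mixed child has gain at most $x$, the parent has gain at most $x+\gamma$.

Define

$$
\lambda=\min(c,M+2),\qquad\varphi_z(h)=\sum_{j=2}^h\min(j,z),\qquad\Gamma(\mathbf h)=\sum_i\varphi_\lambda(h_i).
$$

Splitting $h$ rows into parts $b\le h-b$ decreases $\Gamma$ by

$$
\theta(h,b)=\varphi_\lambda(h)-\varphi_\lambda(h-b)-\varphi_\lambda(b).
$$

**Lemma 9.** *If a cut is not wasteful and splits at least one block, then $\gamma\le\Gamma(\mathbf h)-\Gamma(\mathbf h')$.*

*Proof.* Let the split blocks have $\rho$ rows in total. Since $\alpha+\beta=m-\rho$, we have $\gamma\le\min(c,\rho)$. Also $\theta(h,1)=\min(h,\lambda)$, and

$$
\theta(h,j)-\theta(h,j-1)=\min(h-j+1,\lambda)-\min(j,\lambda)\ge0\qquad(2\le j\le h/2).
$$

Thus $\theta(h,b)\ge\min(h,\lambda)$. This suffices if $\lambda=c$, or if every split block has at most $\lambda$ rows. It also suffices if $\lambda=M+2$ and two split blocks exceed $\lambda$, because then $2\lambda>c$.

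It remains to treat $\lambda=M+2$ with exactly one split block of size $h>\lambda$. Let its smaller part be $b$, and assume that its larger part is tested. The cut is not wasteful, so $\alpha\le N+2b-h$. Hence $\beta\ge c-\rho+h-2b$, and

$$
\gamma\le M+2b+\rho-h.
$$

For $j\le M$, the increments of $\theta$ above are at least two, except that the increment is one when $h=2j$. If $b\le M$, this gives $\theta(h,b)\ge M+2b$, or else $h=2b$ and $\theta(h,b)\ge M+2b-1\ge h$. If $b>M$, it gives $\theta(h,b)\ge3M\ge c$.

So $\theta(h,b)\ge\min(h,c,M+2b)$. The other split blocks contribute at least $\rho-h$, and the sum is at least $\gamma$. ∎

A cut that splits nothing has $\gamma\le0$. However, it can be repeated a linear number of times, so it needs an estimate one degree finer.

**Lemma 10.** *Every profile $\mathbf h$ with $m$ rows has gain at most $\Gamma(\mathbf h)$.*

*Proof.* Induct on $d$, and then on the excess. We start from the analogous statement for $d=1$. There $\Gamma=cC$, and (5) gives $D_{\mathbf h}(t)\ge L_m(t)-\Gamma(\mathbf h)$ for $t\ge C$, with no error term.

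For $d\ge2$ put

$$
Z(t)=L_m(t)-\Gamma(\mathbf h)\binom t{d-1}-D_{\mathbf h}(t).
$$

Consider an optimal first cut with $t+1$ tests, where $t$ is large. If it splits a block, induction and Lemma 9 give $Z(t+1)\le O(t^{d-2})$.

Suppose it splits nothing, so that $\alpha+\beta=m$ and $\alpha,\beta\le N$. If one of them is below $M$, then $\gamma\le-1$. Now (1) and (14) give $Z(t+1)\le Z(t)$.

Otherwise $M\le\alpha,\beta\le N$. Let $\varepsilon(t)$ denote a term that is $O(t^{d-3})$ for $d\ge3$ and zero for $d=2$. We claim that

$$
D_{\mathcal A}(t)\ge L_\alpha(t)-\Gamma(\mathcal A)\binom t{d-2}-\varepsilon(t),
$$

where $\Gamma(\mathcal A)$ uses the present value of $\lambda$. For $\alpha=M$ this follows from (5), since $L_M$ has degree $d-2$. For $\alpha>M$ it follows by induction on $d$, since the value of $\lambda$ belonging to $\mathcal A$ is at most $\alpha-M\le\min(c,M)\le\lambda$. The same holds for $\mathcal B$.

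By (3) and (4), $L_\alpha(t)+L_\beta(t)\ge L_m(t+1)-L_m(t)$. Also $\Gamma(\mathcal A)+\Gamma(\mathcal B)=\Gamma(\mathbf h)$. Hence (1) gives $Z(t+1)\le Z(t)+\varepsilon(t)$.

Sum these inequalities back to the last budget at which a block was split, or to a fixed starting budget. The result is $Z(t)\le O(t^{d-2})$. ∎

### 5.2 What the first two tests must lose

Put

$$
\ell(b)=\lambda(b-1)-\varphi_\lambda(b)=\sum_{j=2}^b(\lambda-j)_+ .
$$

This equals $\binom{\lambda-1}2$ for $b\ge\lambda-1$, and $\binom{\lambda-1}2-\binom{\lambda-b}2$ for smaller $b$.

An optimal first cut of $(m)$ is not wasteful, so it has parts $b\le m-b$ with $b\ge c/2$. Note that $m-b\ge M+1\ge\lambda-1$. By Lemma 10 the gain is at most

$$
c+\Gamma(m-b,b)=G_\lambda+\binom{\lambda-1}2-\ell(b).
$$

If $b\ge\lambda-1$, this is $G_\lambda$.

Otherwise put $f=\lambda-b$ and $e=c-b$. Then $2\le f\le\lambda/2$, and the bound is $G_\lambda+\binom f2$. We show that the second test gives back almost all of the extra $\binom f2$.

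The mixed profile is $(N+e,b)$. Its optimal first cut must split the large block, with smaller part $b'\ge e/2$. The larger part has at least $M+1$ rows, so $\theta(N+e,b')=\lambda+\ell(b')$. Since $\gamma\le c$, Lemma 10 bounds the gain of $(m)$ by

$$
G_\lambda+\binom f2+(c-\lambda)-\ell(b').\tag{15}
$$

For $f\ge3$ we have

$$
\ell(\lceil f/2\rceil)\ge\binom f2.\tag{16}
$$

Indeed, put $u=\lceil f/2\rceil\ge2$. As $\lambda\ge2f$, the left side is at least $(u-1)(2f-1-u/2)$. This exceeds $\binom f2$ by $(3u-1)(u-2)/2$ when $f=2u$, and by $(u-1)(3u-4)/2$ when $f=2u-1$.

**The case $c\le M+1$.** Here $\lambda=\kappa=c$ and $e=f$. By (16), the bound (15) is at most $G_\kappa$ if $f\ge3$. The same is true if $f=2$ and $b'\ge2$, because $\ell(2)=c-2\ge1$.

One case remains: $f=2$, $b=c-2$, and the second cut separates one row from $N+1$. No unsplit row accompanies the $N+1$, since the cut is not wasteful. Apply (2) with $p=N+1$ and $p'=1$. Then apply Lemma 10 to the profile $(N+1)$, and to the profile $\mathbf h'\setminus(1)$ with $m-1$ rows. The deficit of $(N+2,b)$ with $t+1$ tests is

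$$
\gtrsim L_{N+1}(t)+L_{m-1}(t)-\bigl(N+\varphi_{c-1}(N+1)+\varphi_{c-1}(b)\bigr)Y.
$$

We have

$$
\begin{gathered}
L_{N+1}(t)+L_{m-1}(t)\simeq L_m(t+1)+(M-c)Y,\\
\varphi_c(N+2)-\varphi_{c-1}(N+1)=N+2,\qquad\varphi_{c-1}(b)=\varphi_c(b).
\end{gathered}
$$

So the gain of $(N+2,b)$ is at most $\Gamma(N+2,b)-(M+2-c)$. Since $M+2-c\ge1=\binom f2$, the gain of $(m)$ is again at most $G_\kappa$.

**The case $c\ge M+2$.** Here $\lambda=M+2$ and $e=f+c-\lambda\le M$. The increments of $\ell$ are at least two up to $M$. Inequality (16) fails by only one at $f=2$. Therefore

$$
\ell(b')\ge\ell(\lceil e/2\rceil)\ge\ell(\lceil f/2\rceil)+(e-f-1)\ge\binom f2+(c-\lambda)-2.
$$

By (15), the gain is at most $G_{M+2}+2=G_{M+1}+c=G_\kappa+c$.

### 5.3 A strategy with the required gain

Put $b=c$ if $c\le2$, and $b=c-1$ otherwise. First split the rows into $m-b$ and $b$. This cut has $\gamma=c$. Then peel the first block one row at a time, and afterwards peel the second.

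When the block being peeled has $h$ rows, test $h-1$ of them. Leave

$$
\beta=\max\bigl(b,\min(M,m-h)\bigr)
$$

unsplit rows untested, including the $b$-row block while it awaits its turn. Test the remaining stars. There are $m-1-\beta\le N$ tested rows and $\beta+1\le N$ untested rows, so the schedule is admissible.

If $c\le M+1$, then $\beta\le M$ and $\alpha=(M+c-h)_+$. If $c\ge M+2$, then $\beta=c-1$ and $\alpha=N+1-h$. In both cases $\gamma=\min(h,\kappa)$. Since both parts have at least $\kappa-1$ rows, the values of $\gamma$ sum to

$$
c+\varphi_\kappa(m-b)+\varphi_\kappa(b)=G_\kappa .
$$

Proposition 5 and (14) now bound the deficit above by

$$
\begin{aligned}
&L_m(k-m+1)+\bigl(c(m-1)-G_\kappa\bigr)\binom k{d-1}+O(k^{d-2})\\
&\qquad=L_m(k)-G_\kappa\binom k{d-1}+O(k^{d-2}).
\end{aligned}
$$

Together with Section 5.2, this proves Theorem 2. ∎

### 5.4 What is still unknown

Karpelevitch [6] asks whether, for each fixed $m$, finitely many patterns of initial row tests are optimal for all large budgets. The answer is yes for the three families of Theorem 1. In the strategies of Section 4, every branch reaches a star forest after a number of tests bounded in terms of $m$. For the exceptional child with $N+1$ rows, use the strategy of Section 4.1.

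The question remains open for the other shores, beginning with twelve. For $c\ge2^{d-1}+2$ and $d\ge3$, we have bounded the second coefficient but have not shown that it exists as a limit. The sharp starting budgets for nine, ten and eleven items are also unknown.
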